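# Confocal families and the Torelli problem for logarithmic sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgachev proved that a hyperplane arrangement is determined by its logarithmic sheaf if it contains a generic subarrangement that does not osculate a rational normal curve. We extend this to divisors with components of arbitrary degree. For arrangements of smooth hypersurfaces of degrees at least 4, with no transversality assumption, we find all reduced divisors with the same logarithmic sheaf. We do the same for simple normal crossing divisors with components of degrees at least 3, and for reduced divisors in $\mathbb P^n$ containing $n+3$ hyperplanes in general position. In all these cases, every failure of the Torelli property comes from a confocal family.

## 1. Introduction

We work over $\mathbb C$, with $n\ge2$ and $S=\mathbb C[x_0,\dots,x_n]$. Let $D$ be a nonzero reduced divisor in $\mathbb P^n$. Let $\mathcal F_D$ be the sheaf generated by $\Omega^1_{\mathbb P^n}$ and the logarithmic differentials of local equations of the irreducible components of $D$ [CHKS]. If the components are normal, this is Dolgachev's sheaf $\tilde\Omega^1(\log D)$ [D, Introduction]. If $D$ has simple normal crossings, it is the usual bundle $\Omega^1(\log D)$.

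We call $D$ *Torelli* if no other reduced divisor $D'$ has $\mathcal F_{D'}\cong\mathcal F_D$.

### Previous results

* **Hyperplanes.** A generic arrangement of at least $n+3$ hyperplanes can be recovered from its bundle unless it osculates a rational normal curve (Dolgachev–Kapranov [DK], Vallès [V]). Dolgachev [D] extended this to hyperplane arrangements containing a generic subarrangement that osculates no such curve. Faenzi, Matei and Vallès [FMV] characterized, by means of Kronecker–Weierstrass varieties, the arrangements that can be recovered as the unstable hyperplanes of $\mathcal F_D$.
* **One smooth hypersurface.** It can be recovered if and only if its equation is not a sum of two forms in disjoint sets of variables, in any coordinates (Ueda–Yoshinaga [UY]).
* **Several hypersurfaces.** Angelini [A1, A2] proved a Torelli theorem for normal crossing arrangements with at least $\binom{n+d}{d}+3$ components of each degree $d$ that occurs, under further general position hypotheses. She also treated pairs of quadrics, some small conic–line arrangements, and four or more conics. The case of three conics was left open in [A2].

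### New results

For a vector space $U$, an element $\xi\in\mathfrak{gl}(U)$ acts on $\operatorname{Sym}U$ as a derivation. The identity acts as the Euler field $E$, and we call its multiples *scalar*. A form is *smooth* if its differential vanishes at no nonzero point. Two forms are *transversal* if their differentials are independent at every nonzero common zero.

**Definition.** A *confocal family of degree $d$* is given by

* nonzero forms $F_1,\dots,F_k\in S_d$, with $k\ge2$ and $\sum F_\alpha$ smooth;
* commuting diagonalizable $\epsilon_1,\dots,\epsilon_k\in\mathfrak{gl}(S_1)$ with $\epsilon_\alpha F_\beta=\delta_{\alpha\beta}F_\beta$ and $\sum\epsilon_\alpha=E/d$;
* distinct numbers $\lambda_1,\dots,\lambda_k$.

Its *members* are the hypersurfaces
$$X_t=\{\Phi(t)=0\},\qquad \Phi(t)=\sum_\alpha\frac{F_\alpha}{t-\lambda_\alpha},\qquad t\in\mathbb C\setminus\{\lambda_1,\dots,\lambda_k\}.$$
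They are smooth and projectively equivalent, because the flows of the $\epsilon_\alpha$ rescale the $F_\alpha$ independently. The family is *Fermat* if, in suitable coordinates,
$$\Phi(t)=\frac{x_0^d}{t-\lambda_0}+\dots+\frac{x_n^d}{t-\lambda_n},\qquad \epsilon_\alpha=\frac1d\,x_\alpha\frac{\partial}{\partial x_\alpha}.$$
For $d=1$ the members of a Fermat family osculate a rational normal curve. For $d=2$ they are classical confocal quadrics.

In Theorems A and B, $d$ is the smallest degree of a component of $D$. **Nothing is assumed about the components of larger degree**, and $D'\ne D$ is an arbitrary reduced divisor.

**Theorem A.** *Assume one of the following.*

*(a) $d=1$, and $D$ contains $n+3$ hyperplanes in general position.*

*(b) $d\ge3$, the components of degree $d$ are smooth, and some two of them are transversal.*

*Then $\mathcal F_D\cong\mathcal F_{D'}$ if and only if $D$ and $D'$ are unions of the same number of members of one Fermat confocal family of degree $d$.*

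Part (a) contains Dolgachev's theorem, and what is new in it is that nonlinear components are allowed. The next theorem removes transversality from (b).

**Theorem B.** *Assume that $d\ge3$ and that the components of degree $d$ are smooth. If $d=3$, assume also that there are at most two cubic components, or that some two of them are transversal.*

*Then $\mathcal F_D\cong\mathcal F_{D'}$ if and only if there are a confocal family of degree $d$, distinct parameters $t_1,\dots,t_r,s_1,\dots,s_r$ with $r\ge1$, and a decomposition $S_1=\bigoplus_{b\in\mathbb C^*}U_b$ with the following properties.*

*(i) $D=X_{t_1}+\dots+X_{t_r}+C$ and $D'=X_{s_1}+\dots+X_{s_r}+C$ for some divisor $C\ge0$.*

*(ii) $F_\alpha\in\operatorname{Sym}^dU_{\rho(\lambda_\alpha)}$ for every $\alpha$, where $\rho(z)=\prod_{i=1}^r\frac{z-t_i}{z-s_i}$.*

*(iii) Each component of $C$ either is a member of the family, or has an equation that lies in some $\operatorname{Sym}U_b$ and is an eigenvector of every $\epsilon_\alpha$.*

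For irreducible $D$ we have $r=1$, so $\rho$ is injective and we recover [UY].

**Corollary C.** *An arrangement of smooth hypersurfaces of degrees at least 4 is Torelli unless all its components are members of one confocal family. In particular it is Torelli as soon as two components are not projectively equivalent.*

*A simple normal crossing divisor with at least two components, all of degree at least 3, is Torelli if and only if it is not a union of members of a Fermat confocal family.*

So in degrees at least 3, Angelini's bound on the number of components and her general position hypotheses are replaced by an exact criterion. Minimal degree 2 is not classified here, but we settle the case of three general quadrics in every dimension.

**Proposition D.** *Suppose that $D$ has no linear component, and that its quadric components span a net whose discriminant is a smooth plane curve. Then $D$ is Torelli. In particular, three general quadrics in $\mathbb P^n$ form a Torelli divisor.*

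Section 8 shows that the extra hypothesis for $d=3$ in Theorem B cannot be dropped.

We use the following fact throughout.

**(F)** *If $f$ is smooth of degree at least 3, then $\xi\mapsto\xi f$ is injective. In particular, $\xi f\in\mathbb Cf$ forces $\xi$ to be scalar.*

Indeed, the partial derivatives of $f$ form a regular sequence of degree at least 2, so they have no linear syzygy.

## 2. The equations of an isomorphism

Write $\iota_\xi$ for contraction with $\xi$, so that $\iota_\xi\,\mathrm df=\xi f$. For $B\in\mathfrak{gl}(S_1)$, let $B^\sharp$ be the $S$-linear operator on 1-forms with $B^\sharp\mathrm d\ell=\mathrm d(B\ell)$ for $\ell\in S_1$.

Let $f_i$ be the equations of the components of $D$, and put $\omega_i=\mathrm df_i/f_i$. Consider the graded module $M_D=\Omega^1_S+\sum S\omega_i$, where $\deg \mathrm dx_l=1$. If $\sum p_i\omega_i$ has no poles, then $f_i\mid p_i$ for all $i$. So $M_D$ has the resolution
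$$0\to\bigoplus_i S(-\deg f_i)\longrightarrow\Omega^1_S\oplus\bigoplus_iSe_i\longrightarrow M_D\to0,\tag{1}$$
with relations $\mathrm df_i-f_ie_i$. This is a form of Ancona's resolution; see [A1].

The kernel of $\iota_E:\widetilde{M_D}\to\mathcal O$ is $\mathcal F_D$, and $\omega_1/\deg f_1$ splits $\iota_E$. Hence $\widetilde{M_D}\cong\mathcal F_D\oplus\mathcal O$ and $c_1(\mathcal F_D)=\deg D-n-1$. Since $n\ge2$, (1) gives $H^0_*(\widetilde{M_D})=M_D$.

An isomorphism $\mathcal F_D\cong\mathcal F_{D'}$ therefore gives a graded isomorphism $\phi:M_D\to M_{D'}$ with $\iota_E\phi=\iota_E$. Conversely, any graded isomorphism $M_D\cong M_{D'}$ gives $\mathcal F_D\cong\mathcal F_{D'}$, by the Krull–Schmidt theorem for coherent sheaves on a projective variety [At].

Let $g_j$ be the equations of the components of $D'$, and put $\omega_j'=\mathrm dg_j/g_j$. A lift of $\phi$ to the resolutions gives $B,\theta_j\in\mathfrak{gl}(S_1)$ and $a_{ij}\in\mathbb C$ with
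$$\phi(\mathrm d\ell)=\mathrm d(B\ell)+\sum_j(\theta_j\ell)\,\omega'_j,\qquad\phi(\omega_i)=\sum_ja_{ij}\omega'_j .$$
Relations map to relations. So there are forms $h_{ij}$ of degree $\deg f_i-\deg g_j$ with
$$B^\sharp \mathrm df_i=\sum_jh_{ij}\,\mathrm dg_j,\qquad (a_{ij}-\theta_j)f_i=h_{ij}g_j.\tag{2}$$
The second equation expresses the "unstable hypersurface" condition of [V, D, A1]. The identity $\iota_E\phi=\iota_E$ gives
$$B+\sum_j(\deg g_j)\,\theta_j=E.\tag{3}$$

Call $j$ *fixed* if $\theta_j$ is scalar, and *moving* otherwise. If $j$ is fixed, (2) shows that $h_{ij}=0$ unless $f_i$ is proportional to $g_j$.

*If $j$ is fixed, then $g_j$ defines a component of $D$.* Suppose not, and write $\theta_j=cE$. Then $a_{ij}=c\deg f_i$ for all $i$. Let $\operatorname{res}_j:M_{D'}\to S/(g_j)$ take the coefficient of $\omega_j'$. Modulo $g_j$ we get $\operatorname{res}_j\phi=c\,\iota_E=c\,\iota_E\phi$, so $\operatorname{res}_j=c\,\iota_E$. Evaluating on the $\mathrm dx_l$ gives $c=0$, which contradicts $\operatorname{res}_j\omega'_j=1$.

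Since $\deg D=\deg D'$ and $D\ne D'$, some index is moving. Number the moving indices $1,\dots,r$. By (2), the equation $f$ of each component of $D$ satisfies
$$B^\sharp \mathrm df=\kappa\,\mathrm df+\sum_{j\le r}h_j\,\mathrm dg_j,\qquad(a_j-\theta_j)f=h_jg_j\quad(j\le r)\tag{4}$$
for some constants $\kappa,a_j$ and forms $h_j$. All of this holds for any choice of lift.

**The case without linear components.** If $D$ has no linear component, then (1) is minimal and $M_D$ has $n+1$ minimal generators of degree 1. A linear component of $D'$ would make one of the corresponding generators of $M_{D'}$ redundant. So both resolutions are minimal, and the lift is an isomorphism of complexes.

Thus $B$ and $h=(h_{ij})$ are invertible, and $D$ and $D'$ have the same list of degrees. The inverse lift gives $\eta_i\in\mathfrak{gl}(S_1)$ and $a'_{ji}\in\mathbb C$ with
$$(a'_{ji}-\eta_i)g_j=h'_{ji}f_i,\qquad h'=h^{-1}.\tag{5}$$

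## 3. Confocal families

Fix a confocal family and distinct parameters $s_1,\dots,s_r$, with $r\ge1$. Put
$$g_j=\Phi(s_j),\qquad \tau_j=\sum_\alpha\frac{\epsilon_\alpha}{s_j-\lambda_\alpha}.$$
Partial fractions give
$$\tau_j\Phi(t)=\frac{\Phi(t)-g_j}{s_j-t}.\tag{6}$$

### Proof of the "if" parts of Theorems A and B

Assume (i)–(iii). The following argument works in any degree $d\ge1$.

Write $\rho(z)=1+\sum_j\gamma_j/(z-s_j)$, where all $\gamma_j\ne0$. Let $B$ act by $b$ on $U_b$. Define a degree-preserving endomorphism of the space of rational 1-forms by
$$\phi=B^\sharp+\sum_{j\le r}\gamma_j\,\omega_j'\,\iota_{\tau_j}.$$
Condition (ii) and partial fractions give
$$B^\sharp \mathrm d\Phi(t)=\sum_\alpha\frac{\rho(\lambda_\alpha)\,\mathrm dF_\alpha}{t-\lambda_\alpha}=\rho(t)\,\mathrm d\Phi(t)+\sum_{j\le r}\frac{\gamma_j}{s_j-t}\,\mathrm dg_j .$$
Combining this with (6), we get
$$\phi(\mathrm d\log\Phi(t))=\rho(t)\,\mathrm d\log\Phi(t)+\sum_{j\le r}\frac{\gamma_j}{s_j-t}\,\omega'_j.\tag{7}$$
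If $f\in\operatorname{Sym}U_b$ is an eigenvector of all the $\epsilon_\alpha$, then $\phi(\mathrm d\log f)-b\,\mathrm d\log f$ is a constant linear combination of $\omega'_1,\dots,\omega'_r$. Since $\rho(t_i)=0$, it follows that $\phi(M_D)\subset M_{D'}$.

The Cauchy matrix $(1/(s_j-t_i))$ is invertible, so by (7) the image contains $\omega'_1,\dots,\omega'_r$. It then contains the logarithmic differentials of the components of $C$, because the corresponding constants $\rho(t)$ and $b$ are nonzero. It contains $\Omega^1_S$ because $B$ is invertible. So $\phi:M_D\to M_{D'}$ is a surjection of torsion-free modules of equal rank, hence an isomorphism.

For Theorem A, let $C$ be the common part of $D$ and $D'$, and let $U_b$ be the span of the $x_\alpha$ with $\rho(\lambda_\alpha)=b$. ∎

The next lemma controls the components about which nothing is assumed.

**Lemma 1.** *Let $R(z)=c+\sum_{j\le r}\gamma_j/(z-s_j)$, with all $\gamma_j\neq0$. Suppose that each $\theta_j-\gamma_j\tau_j$ is scalar, and that $\epsilon_\alpha B=R(\lambda_\alpha)\epsilon_\alpha$ on $S_1$ for all $\alpha$. Let $f$ be an irreducible form satisfying (4). Assume that $f$ divides none of the forms $F_\alpha$, $\sum F_\alpha$, $\Phi(t)$. Then $f$ is an eigenvector of every $\epsilon_\alpha$, and $B^\sharp \mathrm df=\kappa\,\mathrm df$.*

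*Proof.* Let $K$ be the fraction field of $S/(f)$. In $K(z)$ consider $\Phi(z)$ and
$$Y(z)=\sum_\alpha\frac{\epsilon_\alpha f}{z-\lambda_\alpha},\qquad H(z)=\sum_{j\le r}\frac{h_j}{s_j-z}.$$
Contract the first equation of (4) with $\epsilon_\alpha$, and reduce both equations modulo $f$. This gives
$$(R(\lambda_\alpha)-\kappa)\,\epsilon_\alpha f=F_\alpha H(\lambda_\alpha),\qquad \gamma_jY(s_j)+h_j\Phi(s_j)=0 .$$
These equations say that all residues of $(R-\kappa)Y-\Phi H$ vanish. That function has at most simple poles and vanishes at infinity. Therefore $(R-\kappa)Y=\Phi H$.

By hypothesis, $\Phi$ has a pole at each $\lambda_\alpha$, no zero in $\mathbb C$, and a simple zero at infinity. Since $\sum\epsilon_\alpha f=0$ in $K$, the function $Y$ vanishes to order at least 2 at infinity. So $Y/\Phi$ has no pole in $\mathbb C$ and vanishes at infinity.

Now $R-\kappa$ has $r$ zeros in $\mathbb P^1(\mathbb C)$, counted with multiplicity. If $Y\ne0$, then $H=(R-\kappa)Y/\Phi$ is a nonzero function with at least $r+1$ zeros and at most $r$ poles, which is impossible.

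Hence $Y=0$, so each $\epsilon_\alpha f$ lies in $\mathbb Cf$. By (4), $h_jg_j\in\mathbb Cf$. Since $g_j$ is irreducible and not proportional to $f$, we get $h_j=0$. ∎

## 4. Divisors containing hyperplanes

Vectors in an $N$-dimensional space are *in general position* if any $N$ of them are independent. Recall that $N+2$ points in general position in $\mathbb P^{N-1}$ lie on a unique rational normal curve. The next lemma is a linear algebra version of Vallès's theorem. The use of a matrix pencil follows [FMV].

**Lemma 2.** *Let $\dim P=N\ge3$, let $\theta\in\operatorname{End}P$, and let $0\ne w\in P$. Suppose that at least $N+2$ vectors $v_i$ in general position satisfy $(a_i-\theta)v_i\in\mathbb Cw$, with $a_i\in\mathbb C$. Then one of the following holds.*

*(a) $(c-\theta)P\subset\mathbb Cw$ for some $c\in\mathbb C$.*

*(b) The points $[w]$ and $[v_i]$ lie on a rational normal curve $\Gamma$. If $t\mapsto[v(t)]$ is a projective parametrization of $\Gamma$ with $[v(s)]=[w]$ and $s\in\mathbb C$, then there are constants $c$ and $\gamma\ne0$ with*
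$$\theta v(t)\equiv\Big(c+\frac{\gamma}{s-t}\Big)v(t)\pmod w\qquad(t\ne s).$$

*Proof.* Let $\pi:P\to P/\mathbb Cw$ be the projection. Put $L(z)=\pi\circ(z-\theta)$ and $L(\infty)=\pi$. Assume that (a) fails, so that no $L(z)$ is zero.

Suppose some $L(z)$ has rank $e\le N-2$. We have $L(z)v_i=(z-a_i)\pi v_i$. So each $v_i$ lies in $\ker L(z)$ or in $\pi^{-1}(\operatorname{im}L(z))$. These are proper subspaces, of dimensions $N-e$ and $e+1$. Together they contain at most $N+1$ of the $v_i$, a contradiction.

Thus $L$ is surjective everywhere and defines an exact sequence on $\mathbb P^1$:
$$0\to\mathcal O(1-N)\to P\otimes\mathcal O\to\mathcal O(1)^{N-1}\to0 .$$
Its dual identifies $P^*$ with $H^0(\mathcal O(N-1))$. So $z\mapsto\ker L(z)$ parametrizes a rational normal curve, with $a_i\mapsto[v_i]$ and $\infty\mapsto[w]$. Finally, $z$ is a Möbius function of $t$ with its pole at $s$. ∎

### Proof of the "only if" part of Theorem A(a)

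Use (2) for the $n+3$ linear forms $f_i$ in general position. If $g_j$ is not linear, then $h_{ij}=0$. These forms are then eigenvectors of $\theta_j$, so $\theta_j$ is scalar.

If $g_j$ is linear, then $g_j\omega'_j=\mathrm dg_j$. By changing the lift we may therefore add to $\theta_j$ any linear map $S_1\to\mathbb Cg_j$, at the cost of changing $B$. Apply Lemma 2 with $w=g_j$. In case (a), change the lift so that $j$ is fixed.

Every moving $[g_j]$ now lies on the rational normal curve $\Gamma$ through the $n+3$ points $[f_i]$. Parametrize $\Gamma$ by a polynomial vector $v(t)$ of degree $n$, in such a way that the moving $[g_j]$ have finite parameters $s_j$. Choose distinct $\lambda_0,\dots,\lambda_n$ different from the $s_j$. The expansion
$$\frac{v(t)}{\prod_\alpha(t-\lambda_\alpha)}=\sum_\alpha\frac{x_\alpha}{t-\lambda_\alpha}$$
defines coordinates $x_\alpha$ and a Fermat family of degree 1. Rescale so that $g_j=\Phi(s_j)$.

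By Lemma 2(b) and (6), $\theta_j$ agrees with $c_jE+\gamma_j\tau_j$ up to a map into $\mathbb Cg_j$, and $\gamma_j\ne0$. Change the lift to remove that map. Then (3) gives $B=\sum R(\lambda_\alpha)\epsilon_\alpha$, with $R$ as in Lemma 1 for a suitable constant $c$.

An irreducible common eigenvector of the $\epsilon_\alpha$ is a multiple of a variable. So by Lemma 1, every component of $D$ is a hyperplane corresponding to a point of $\Gamma$. The same holds for $D'$, since its fixed components belong to $D$. The two divisors have equal degree. Choose the parameter and the $\lambda_\alpha$ again, so that all these hyperplanes are members $X_t$. ∎

## 5. A solvability criterion

**Proposition 3.** *Let $P$ be a vector space spanned by $f_1,\dots,f_r$ and also by $g_1,\dots,g_r$. Let $\mathfrak g\subset\mathfrak{gl}(P)$ be a Lie algebra containing the scalars, such that $\xi\mapsto\xi f_i$ is injective on $\mathfrak g$ for every $i$. Let $h$ be an invertible $r\times r$ matrix with no zero entry, and let $h'=h^{-1}$. Suppose that*
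$$bf_i=\sum_jh_{ij}g_j,\qquad(a_{ij}-\theta_j)f_i=h_{ij}g_j,\qquad(a'_{ji}-\eta_i)g_j=h'_{ji}f_i,$$
*where $\theta_j,\eta_i\in\mathfrak g$, $\ a_{ij},a'_{ji}\in\mathbb C$ and $b\in\mathbb C^*$. Then $\mathfrak g$ is solvable.*

*Proof.* The second equation shows that $\xi\mapsto\xi f_i$ is an isomorphism $\mathfrak g\to P$, and that $\mathfrak g$ is spanned by $1$ and the $\theta_j$. We may assume $N=\dim P\ge3$.

*No $g_j$ lies in any $\mathbb Cf_i$.* Otherwise $\theta_j$ is scalar, so $g_j$ lies in every $\mathbb Cf_{i'}$ and is zero. The third equation then makes a row of $h'$ vanish.

*The points $[f_i]$ are distinct.* If $f_{i'}=cf_i$, then $(h_{i'j}-ch_{ij})g_j\in\mathbb Cf_i$ for all $j$. So two rows of $h$ would be proportional.

*The $g_j$ are in general position.* Otherwise there is a relation $\sum_{j\in J}c_jg_j=0$ with minimal support such that the span $W$ of these $g_j$ is a proper subspace. Here $|J|\ge2$. Choose $f_i\notin W$.

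For any $i'$, the operator $\sum_Jc_jh_{i'j}^{-1}\theta_j$ maps $f_{i'}$ into $\mathbb Cf_{i'}$, so it is scalar. Applying it to $f_i$ gives
$$\sum_{j\in J}c_j\frac{h_{ij}}{h_{i'j}}\,g_j\in W\cap\mathbb Cf_i=0 .$$
By minimality, $h_{ij}/h_{i'j}$ is independent of $j\in J$. So the columns of $h$ indexed by $J$ are proportional, a contradiction.

**Case $r\le N+1$.** Let $\hat P$ be a space with basis $\hat g_1,\dots,\hat g_r$. The vectors $\hat f_i=b^{-1}\sum_j h_{ij}\hat g_j$ form a second basis. Define $\hat\theta_j=A_j-b\pi_j$, where $A_j\hat f_i=a_{ij}\hat f_i$ and $\pi_j\hat g_l=\delta_{jl}\hat g_l$. Under the surjection $\hat P\to P$ with $\hat g_j\mapsto g_j$, the operator $\hat\theta_j$ induces $\theta_j$.

The trilinear form $\operatorname{tr}(X[Y,Z])$ vanishes whenever two of its arguments commute. The $A_j$ commute with each other, and so do the $\pi_j$. Expanding gives $\operatorname{tr}(\hat\theta_j[\hat\theta_l,\hat\theta_m])=0$.

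The kernel of $\hat P\to P$ has dimension at most 1, so it contributes nothing to this trace. Hence $\operatorname{tr}_P(X[Y,Z])=0$ on $\mathfrak g$. By Cartan's criterion, $\mathfrak g$ is solvable.

**Case $r\ge N+2$.** Apply Lemma 2 to $\eta_i$, the vectors $g_j$, and $w=f_i$. Alternative (a) would make $\eta_i$ scalar, and then $f_i$ would be proportional to some $g_j$. So (b) holds for every $i$, and all the $[f_i]$ and $[g_j]$ lie on one rational normal curve. In particular, the $f_i$ are in general position.

Now apply Lemma 2 to $\theta_j$, the vectors $f_i$, and $w=g_j$. Alternative (a) would give $h_{ij}=\psi(f_i)$ for some $\psi\in P^*$ and all $i$. Applying $\psi$ to the first equation and using the invertibility of $h$, we would get $\psi(g_l)=b\delta_{jl}$. This is impossible, because the $g_l$ with $l\ne j$ span $P$. So (b) holds.

Let $\mathcal P_e$ be the space of binary forms of degree $e$, written in an affine coordinate $t$. Identify $P^*$ with $\mathcal P_{N-1}$. After rescaling, $f_i$ and $g_j$ are evaluations at distinct finite points $t_i$ and $s_j$.

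By (b), there is $\ell_j\in\mathcal P_1$ with $\ell_j(s_j)\ne0$ such that $(t-s_j)\theta_j^*p=\ell_jp$ whenever $p(s_j)=0$. Hence there is $q_j\in\mathcal P_N$ with
$$(t-s_j)\,\theta_j^*p=\ell_j\,p-p(s_j)\,q_j\qquad\text{for all }p\in\mathcal P_{N-1}.\tag{8}$$
Evaluating at $s_j$ and at $t_i$ gives $q_j(s_j)\ne0$ and $h_{ij}=q_j(t_i)/(t_i-s_j)$.

Identify $(P/\mathbb Cf_i)^*=(t-t_i)\mathcal P_{N-2}$ with $\mathcal P_{N-2}$. The isomorphism $\mathfrak g/\mathbb C\to P/\mathbb Cf_i$ then sends $\theta_j$ to $q_j(t_i)\operatorname{ev}_{s_j}$. Comparing two indices $i$ and $i'$ gives an automorphism of $\mathcal P_{N-2}^*$ with eigenvectors $\operatorname{ev}_{s_j}$ and eigenvalues $q_j(t_i)/q_j(t_{i'})$.

These are more than $N-1$ eigenvectors in general position, so the automorphism is scalar. Thus the matrix $(q_j(t_i))$ has rank 1. Since $r>N$, all the $q_j$ are proportional to a single $q\in\mathcal P_N$.

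By (8), $(t-s_j)(t-s_l)\theta_j^*\theta_l^*p\equiv\ell_j\ell_lp\pmod q$. The binary form $q$ has degree $N$ and is prime to $(t-s_j)(t-s_l)$. It therefore divides $[\theta_j^*,\theta_l^*]p$, which has degree $N-1$ and so must vanish. Hence $\mathfrak g$ is abelian. ∎

## 6. From solvable to diagonal

In this section $U$ is any nonzero finite-dimensional vector space, and $d\ge3$.

**Lemma 4.** *Let $0\neq\xi\in\mathfrak{gl}(U)$ be nilpotent, and let $\nu$ be its transpose on $U^*$. Suppose $\nu^w\ne0=\nu^{w+1}$, and put $Y=\operatorname{im}\nu^w$. Let $f\in\operatorname{Sym}^dU$.*

*(a) If $\xi^df=0$, then $f$ vanishes on $Y$.*

*(b) If $\xi^{d-1}f=0$, then $\mathrm df$ vanishes at a nonzero point of $Y$.*

Here powers of $\xi$ are iterates of the derivation.

*Proof.* We have $f(e^{t\nu}x)=\sum_l t^l(\xi^lf)(x)/l!$. The coefficient of $t^{wd}$ is $f(\nu^wx/w!)$, which proves (a).

In case (b), this polynomial has degree at most $d-2$ in $t$. Differentiating in $x$ shows that the covector $\mathrm df_{e^{t\nu}x}\circ e^{t\nu}$ also has degree at most $d-2$. So $\mathrm df_{e^{t\nu}x}$ has degree at most $d-2+w$. Its coefficient of $t^{w(d-1)}$ is $\mathrm df_{\nu^wx/w!}$. If $w\ge2$, then $w(d-1)>d-2+w$, and we are done.

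Let $w=1$. The coefficient of $t^{d-1}$ in $f(x+t\nu x)$ gives $\mathrm df_{\nu x}(x)=0$ for all $x$. Translating $x$ by $\ker\nu$ shows that $\mathrm df_p$ kills $\ker\nu$ for every $p\in Y$.

Let $e_1,\dots,e_l$ be a basis of a complement of $\ker\nu$. Put $q_a(z)=\mathrm df_{\nu(\sum z_ce_c)}(e_a)$. These are $l$ forms of degree $d-1\ge2$ in $l$ variables, with the linear syzygy $\sum z_aq_a=0$. So they are not a regular sequence, and they have a nontrivial common zero. It gives the required point. ∎

**Proposition 5.** *Let $P\subset\operatorname{Sym}^dU$ be a subspace, and let $\mathfrak g=\{\xi\in\mathfrak{gl}(U):\xi P\subset P\}$. Suppose that $\mathfrak g$ is solvable and that $P=\mathfrak gf$ for a smooth form $f$. If $d=3$, suppose also that $\dim P\le2$ or that $P$ contains two transversal forms.*

*Then $P$ has a basis $F_\alpha$, and $\mathfrak g$ has a basis of commuting diagonalizable elements $\epsilon_\alpha$, such that $f=\sum F_\alpha$ and $\epsilon_\alpha F_\beta=\delta_{\alpha\beta}F_\beta$.*

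*Proof.* The algebra $\mathfrak g$ contains the semisimple and nilpotent parts of its elements. By Lie's theorem, its nilpotent elements form an ideal $\mathfrak n\supset[\mathfrak g,\mathfrak g]$. We show that $\mathfrak n=0$.

Suppose $\mathfrak n\ne0$. By (F), $\mathfrak nP$ is a nonzero submodule, so it contains a common eigenvector $u$ of $\mathfrak g$. Write $u=\eta f$ with $\eta\in\mathfrak g$.

If $\eta u=0$, then $\eta^2f=0$. The semisimple part of $\eta$ then kills $f$, so $\eta$ is nilpotent by (F). This contradicts Lemma 4(b).

We may therefore rescale $\eta$ and $u$ so that $\eta u=u$. Put $v=f-u$, so that $\eta v=0$. The nilpotent part of $\eta$ kills $u$ and $v$, so $\eta$ is semisimple by (F).

Let $\mathfrak g=\bigoplus\mathfrak g_\chi$ be the eigenspace decomposition of $\operatorname{ad}\eta$, and call the eigenvalues $\chi$ *roots*. For $\chi\ne0$ we have $\mathfrak g_\chi\subset\mathfrak n$, so $\mathfrak g_\chi u=0$. Moreover
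$$P=\mathbb Cu+\sum_\chi\mathfrak g_\chi v.\tag{9}$$
So every eigenvalue of $\eta$ on $P$ is a root or equals 1.

Suppose there is a nonzero root. Choose a root $\chi$ of largest modulus, and $0\ne\xi\in\mathfrak g_\chi$. For $2\le l\le d-1$, Lemma 4(b) shows that $\xi^lf=\xi^lv$ is nonzero. Its eigenvalue $l\chi$ is not a root, so $l\chi=1$. This forces $d=3$ and $\chi=1/2$. Since $E,\eta,\xi$ are independent, $\dim P\ge3$, so $P$ contains a transversal pair.

For any nonzero root $\chi'$, the same use of Lemma 4(b) shows that $2\chi'$ is a root or equals 1. So every nonzero root has the form $2^{-e}$ with $e\ge1$. By (9), the eigenvalues of $\eta$ on $P$ lie in $[0,1]$, and the eigenspace for 1 is $\mathbb Cu$. Hence
$$\xi^3P=0,\qquad \xi^2P\subset\mathbb Cu.$$
By Lemma 4(a), both forms of the transversal pair vanish on $Y$. Some nontrivial combination of them is killed by $\xi^2$. By Lemma 4(b), its differential vanishes at a nonzero point of $Y$. This contradicts transversality.

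So 0 is the only root. Then (9) gives $\mathfrak nP\subset\ker\eta$, which contradicts $u\in\mathfrak nP$.

Thus $\mathfrak n=0$, and $\mathfrak g$ is abelian and consists of diagonalizable elements. Let the $F_\alpha$ be the nonzero weight components of $f$. They lie in $P$ and form a basis of $P=\mathfrak gf$. Define $\epsilon_\alpha\in\mathfrak g$ by $\epsilon_\alpha f=F_\alpha$. ∎

## 7. Proofs of the main results

### Proof of the "only if" part of Theorem B

We use Section 2, in the case without linear components. Let $I=\{i:\deg f_i=d\}$. For moving $j$ and $i\in I$, (2) and (F) give $h_{ij}\ne0$. In particular, the moving $g_j$ have degree $d$.

The fixed $g_j$ define components of $D$. The other $r$ components of $D$ have degree $d$; call their equations $f_1,\dots,f_r$. For $i\le r$ and fixed $j$ we have $h_{ij}=0$. So the constant matrix $(h_{ij})_{i,j\le r}$ is invertible, with inverse $(h'_{ji})_{i,j\le r}$.

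**Step 1: splitting the variables.** We use the standard argument on the centre of a form, due to Harrison [H]. For $i\in I$, the form $B^\sharp \mathrm df_i$ is closed, by (2). Let $T_i$ be the symmetric $d$-linear form of $f_i$, and let $\beta$ be the transpose of $B$. Closedness means
$$T_i(\beta y,z,\dots)=T_i(y,\beta z,\dots).$$
The same identity then holds for every polynomial $\nu$ in $\beta$. If $\nu^2=0$, it gives $T_i(\nu y,\dots,\nu y,z)=0$, so $\nu=0$ by smoothness. Hence $B$ is diagonalizable.

Let $S_1=\bigoplus U_b$ be its eigenspace decomposition. The identity shows that $f_i=\sum_bf_i^b$ with $f_i^b\in\operatorname{Sym}^dU_b$. Each $f_i^b$ is smooth as a form on $U_b^*$. If $f_i,f_{i'}$ are transversal, so are $f_i^b,f_{i'}^b$: consider the points where the variables of the other blocks vanish.

For $i\le r$, integrating (2) gives $\sum_bbf_i^b=\sum_{j\le r}h_{ij}g_j$. So the moving $g_j$ split in the same way, and $bf_i^b=\sum_{j\le r} h_{ij}g_j^b$. Put
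$$P_b=\langle f^b_1,\dots,f^b_r\rangle=\langle g_1^b,\dots,g_r^b\rangle,\qquad\mathfrak g_b=\{\xi\in\mathfrak{gl}(U_b):\xi P_b\subset P_b\},$$
and let $P=\bigoplus P_b$ and $\mathfrak g=\bigoplus\mathfrak g_b$.

Suppose that $\xi\in\mathfrak{gl}(S_1)$ maps all of $f_1,\dots,f_r$, or all of $g_1,\dots,g_r$, into $P$. For $c\ne b$, compare components in $U_c\cdot\operatorname{Sym}^{d-1}U_b$. Since $d\ge3$, this shows that the block $U_b\to U_c$ of $\xi$ kills $P_b$. That block is zero, because the partial derivatives of $f_1^b$ are linearly independent. Hence $\xi\in\mathfrak g$. By (2) and (5), we conclude that $\theta_j,\eta_i\in\mathfrak g$ for $i,j\le r$.

Now (2) gives $\mathfrak g_bf_i^b\supset P_b$ for all $i\in I$. Equality holds for $i=1$, so $\dim\mathfrak g_b=\dim P_b$ by (F). Therefore $\mathfrak g_bf_i^b=P_b$, and in particular $f_i^b\in P_b$, for all $i\in I$.

**Step 2: diagonalizing.** In each block, apply Proposition 3 and then Proposition 5. We obtain bases $F_\alpha$ of $P$ and $\epsilon_\alpha$ of $\mathfrak g$, with $f_1=\sum F_\alpha$ and $\epsilon_\alpha F_\beta=\delta_{\alpha\beta}F_\beta$. By (F), $\sum\epsilon_\alpha=E/d$. Let $b_\alpha$ be the eigenvalue of $B$ on the block containing $F_\alpha$. Then $\epsilon_\alpha B=b_\alpha\epsilon_\alpha$.

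For $i\in I$ and $j\le r$, write
$$f_i=\sum f_{i\alpha}F_\alpha,\qquad g_j=\sum g_{j\alpha}F_\alpha,\qquad\theta_j=\sum\theta_{j\alpha}\epsilon_\alpha .$$
All $f_{i\alpha}$ are nonzero, because $\mathfrak gf_i=P$. All $g_{j\alpha}$ are nonzero, because $\mathfrak gg_j$ contains some $f_i$ by (5). Equations (2) give
$$(a_{ij}-\theta_{j\alpha})f_{i\alpha}=h_{ij}g_{j\alpha}\qquad(i\in I,\ j\le r),\tag{10}$$
$$b_\alpha f_{i\alpha}=\sum_{j\le r}h_{ij}g_{j\alpha}\qquad(i\le r).\tag{11}$$

Suppose $\theta_{j\alpha}=\theta_{j\beta}$ for some $j$ and some $\alpha\ne\beta$. Since $f_{1\alpha}=f_{1\beta}=1$, (10) gives $g_{j\alpha}=g_{j\beta}$, and then $f_{i\alpha}=f_{i\beta}$ for all $i\in I$. By (11), $g_{l\alpha}/b_\alpha=g_{l\beta}/b_\beta$ for all $l\le r$. Taking $l=j$ gives $b_\alpha=b_\beta$. So $g_{l\alpha}=g_{l\beta}$ and $\theta_{l\alpha}=\theta_{l\beta}$ for all $l$.

We may then merge the two indices, using $F_\alpha+F_\beta$ and $\epsilon_\alpha+\epsilon_\beta$. After finitely many merges, the numbers $\theta_{j1},\dots,\theta_{jk}$ are distinct for each $j\le r$. Since $\theta_j$ is not scalar, $k\ge2$.

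**Step 3: the confocal family.** By (10), the vectors $(1/f_{i\alpha})_\alpha$ for $i\in I$ lie in the plane
$$\Pi_j=\big\langle(1/g_{j\alpha})_\alpha,\ (\theta_{j\alpha}/g_{j\alpha})_\alpha\big\rangle\subset\mathbb C^k .$$
If $r\ge2$, the vectors for $i=1,2$ span $\Pi_j$. So in all cases $\Pi_j=\Pi$ is independent of $j$.

Choose a general vector $(u_\alpha)\in\Pi$, and complete it to a basis with a vector $(u_\alpha\lambda_\alpha)$. Replace $F_\alpha$ by $F_\alpha/u_\alpha$. Rescale the $f_i$ and $g_j$, adjusting $h$ accordingly. We obtain
$$f_i=\Phi(t_i)\quad(i\in I),\qquad g_j=\Phi(s_j),\qquad\theta_{j\alpha}=c_j+\frac{\gamma_j}{s_j-\lambda_\alpha}\quad(j\le r).$$
Since the $\theta_{j\alpha}$ are distinct, the $\lambda_\alpha$ are distinct and $\gamma_j\ne0$. So this is a confocal family.

Equation (10) now reads $h_{ij}(t_i-\lambda_\alpha)=(a_{ij}-c_j)(s_j-\lambda_\alpha)-\gamma_j$. Since $k\ge2$, it gives $h_{ij}(s_j-t_i)=\gamma_j$. In particular $s_j\ne t_i$, and (i) holds.

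Put $\sigma(z)=\sum_j\gamma_j/(z-s_j)$. Then (11) becomes
$$b_\alpha=\sigma(\lambda_\alpha)-\sigma(t_i)\qquad(i\le r).$$
So $R=\sigma-\sigma(t_1)$ has zeros $t_1,\dots,t_r$ and simple poles $s_1,\dots,s_r$. Hence $R=c\rho$ with $c\ne0$, and $b_\alpha=R(\lambda_\alpha)$.

Finally, let $f$ define a component of degree greater than $d$. Lemma 1 shows that $f$ is an eigenvector of all the $\epsilon_\alpha$ and that $B^\sharp \mathrm df=\kappa\,\mathrm df$. The latter means $f\in\operatorname{Sym}U_\kappa$. Relabelling $U_b$ by $b/c$ gives (ii) and (iii). ∎

### Proof of the "only if" part of Theorem A(b)

Apply Theorem B. The two transversal components are members of the confocal family. We show that the family is Fermat.

Fix $\alpha$. Write the two equations as $cF_\alpha+v$ and $c'F_\alpha+v'$, where $\epsilon_\alpha v=\epsilon_\alpha v'=0$. Let $W_a\subset S_1$ be the eigenspace of $\epsilon_\alpha$ of weight $a$. Let $p\ne0$ be a point at which all variables of weight other than $a$ vanish. Then:

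* $F_\alpha(p)=0$ unless $a=1/d$, and $v(p)=v'(p)=0$ unless $a=0$;
* $(\mathrm dF_\alpha)_p\in W_{1+(1-d)a}$, while $\mathrm dv_p,\mathrm dv'_p\in W_{(1-d)a}$.

If $p$ lies on both hypersurfaces, transversality therefore gives
$$W_{(1-d)a}\ne0,\qquad\text{and}\qquad \dim W_{(1-d)a}\ge2\ \text{ if }\ W_{1+(1-d)a}=0.\tag{12}$$
This applies to every weight $a\notin\{0,1/d\}$. By iteration, every nonzero weight has the form $d^{-1}(1-d)^{-l}$ with $l\ge0$. Moreover, if some $l\ge1$ occurs, then $l=1$ occurs. In particular, all weights have modulus at most $1/d$.

If $\dim W_{1/d}\ge2$, we can take $a=1/d$ and choose $p$ with $F_\alpha(p)=0$. Then (12) makes $(1-d)/d$ a weight, which is too large. So $\dim W_{1/d}\le1$. Since $W_{1+1/d}=0$, (12) now excludes $l=1$.

Thus the only nonzero weight is $1/d$, and it has multiplicity one. Hence $F_\alpha=x_\alpha^d$ for a linear form $x_\alpha$. The $x_\alpha$ are independent, because $\epsilon_\alpha x_\beta=\delta_{\alpha\beta}x_\beta/d$. They span $S_1$, because $\sum F_\alpha$ is smooth. So the family is Fermat.

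The irreducible common eigenvectors of the $\epsilon_\alpha$ are now linear. By (iii), all components of $C$ are therefore members of the family. ∎

### Proof of Corollary C

Theorem B applies to both kinds of divisor. The $\epsilon_\alpha$ are not scalar, so by (F) no smooth form of degree at least 3 is an eigenvector of them. Hence all components of a non-Torelli divisor are members of one confocal family. In particular they have the same degree. In the normal crossing case, Theorem A(b) then gives the stated criterion. ∎

## 8. Quadrics, and the limits of the hypotheses

### Proof of Proposition D

Suppose $\mathcal F_D\cong\mathcal F_{D'}$, and let $P$ be the net. A general pencil in $P$ has $n+1$ distinct singular members. So in suitable coordinates $P$ contains $q_1=\sum x_\alpha^2$ and $q_2=\sum\mu_\alpha x_\alpha^2$, with distinct $\mu_\alpha$.

By (2), $B^\sharp \mathrm dq$ is closed for every $q\in P$. For $q_1$ and $q_2$, this makes $B$ diagonal. Every $q\in P$ is then block diagonal with respect to the eigenspaces of $B$. The discriminant is irreducible, so $B$ is scalar.

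Since $B$ and $h$ are invertible, (2) shows that the quadrics of $D'$ also span $P$, and then that $\theta_jP\subset P$ for all $j$. The induced flow on $\mathbb P(P)$ preserves the discriminant, a smooth curve of degree $n+1\ge3$. By (F), $\theta_j$ acts on $P$ as a scalar.

After subtracting a multiple of $E$, the operator $\theta_j$ kills $q_1$ and $q_2$. It is then skew-symmetric and commutes with $\operatorname{diag}(\mu_\alpha)$, so it is zero. Thus every $j$ is fixed, and $D'=D$.

A general net has smooth discriminant by Bertini's theorem, because the quadrics of corank at least 2 have codimension 3. ∎

**Example 1: transversality is needed in Theorem A(b).** For $d\ge4$ and $c\ne0$, consider the smooth plane curves
$$Y_c=\{x^{d-1}y+y^{d-1}z+c\,z^{d-1}x=0\}.$$
The three exponent vectors are linearly independent. So $F_1=x^{d-1}y+y^{d-1}z$ and $F_2=c_0z^{d-1}x$, with $c_0$ general, define a confocal family. In it $X_t=Y_c$ for $c=c_0(t-\lambda_1)/(t-\lambda_2)$.

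Apply Theorem B with a single space $U_b=S_1$. It shows that the reduced divisors $\sum_{i=1}^mY_{c_i}$ and $\sum_{i=1}^mY_{c_i'}$ have isomorphic sheaves whenever $\prod c_i=\prod c'_i$. All these curves lie in one pencil, whereas any three members of a Fermat family are linearly independent.

**Example 2: the extra hypothesis for $d=3$ is needed in Theorem B.** Let $\mu_1,\mu_2,\mu_3$ be the cube roots of unity. Put
$$f_i=y^3+x\big(z^2-2\mu_ixz-(2\mu_i^2+1)x^2\big),\qquad g_i=f_i+2x^3,$$
$$\xi_j=(z-\mu_jx)\,\partial_z+\tfrac23\,y\,\partial_y .$$
The $f_i$ and $g_i$ define six distinct smooth plane cubics. Direct calculation gives
$$\xi_jf_i=f_i+g_j+6\delta_{ij}\mu_j^2x^3,\qquad\sum_j\mu_jg_j=-6x^3 .$$
So (2) holds with
$$B=E,\qquad\theta_j=-\tfrac13\mu_j\xi_j,\qquad a_{ij}=\delta_{ij}-\tfrac13\mu_j,\qquad h_{ij}=\delta_{ij}+\tfrac13\mu_j .$$
The matrices $(a_{ij})$ and $(h_{ij})$ are unipotent, so these data define an isomorphism of the resolutions (1). Hence $\{f_1f_2f_3=0\}$ and $\{g_1g_2g_3=0\}$ have isomorphic sheaves.

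The six forms span $P=\langle x^3,\ x^2z,\ y^3+xz^2\rangle$. If they belonged to one confocal family, the nonvanishing of Cauchy determinants would give $k=3$ and $P=\langle F_1,F_2,F_3\rangle$. By (F), the stabilizer of $P$ would then be the abelian algebra spanned by the $\epsilon_\alpha$. But the $\xi_j$ stabilize $P$ and do not commute.
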